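\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Witten deformation on measured foliations\\ with degenerate critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Morse inequalities of Connes and Fack for every function, or leafwise closed $1$-form, whose critical points are isolated in the leaves, whatever their type. A weaker condition, generic in the $C^\infty$ topology, is enough. The Morse numbers are identified with the von Neumann dimension of the exponentially small spectrum of the Witten Laplacian.

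Some condition is needed: on a linear foliation of the $3$-torus we construct a smooth function which is Morse on almost every leaf and violates the inequalities. We also show that the Novikov numbers of a measured foliation are well defined, and we give a necessary and sufficient condition for the large eigenvalues to be described by harmonic oscillators.
\end{abstract}

\section*{Introduction}

Let $M$ be a closed manifold, $F$ a foliation of dimension $p\geq1$ and codimension $q$, and $\nu$ a holonomy invariant transverse measure. Connes \cite{Co} defined Betti numbers $\beta_i$ as the von Neumann dimensions of the spaces of leafwise $L^2$ harmonic forms. We ask for which smooth functions $f$ on $M$ these numbers are controlled by the leafwise critical points of $f$. One cannot require $f$ to be Morse on every leaf, because its critical set would then be a closed transversal. Call $f$ \emph{almost Morse} if it is Morse on almost every leaf, and let $c_i$ be the $\nu$-measure of the set of its critical points of index $i$.

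\begin{theorem}[Connes--Fack \cite{CF}, Mohsen \cite{Mo}]\label{old}
Suppose that $f$ is almost Morse and that all its degenerate critical points, on every leaf, are of birth-death type. Then
\begin{equation}\label{MI}
\beta_i\leq c_i,\qquad \sum_{i=0}^k(-1)^{k-i}\beta_i\leq\sum_{i=0}^k(-1)^{k-i}c_i .
\end{equation}
\end{theorem}

Both proofs use Witten's deformation \cite{Wi}. Mohsen, who removed the assumption that $\nu$ is absolutely continuous, assembles the deformed operators and the harmonic oscillators into one operator on a Lie groupoid. He proves that it has compact resolvent when $d_Ff$ is transverse to the zero section. The birth-death hypothesis enters when traces are taken.

This hypothesis is restrictive. The functions which satisfy it are $C^0$-dense \cite{Ig,EM}, but they are not $C^\infty$-dense if $q\geq2$, since the singularity $x^4+y_1x^2+y_2x$ is stable. It also concerns a negligible set of leaves, so one may expect it to be superfluous. We show that the type of the singularities is indeed irrelevant, but that \eqref{MI} is false for general almost Morse functions.

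\medskip
We work with a smooth real $1$-form $\alpha\in\Gamma(F^*)$ such that $d_F\alpha=0$, for instance $\alpha=d_Ff$. On the holonomy covers of the leaves put
\[
d_t=d+t^{-1}\alpha\wedge,\qquad D_t=d_t+d_t^*,\qquad \Delta_t=D_t^2\qquad(t>0).
\]
Let $\tau$ be the trace defined by $\nu$. For $\ell>0$ put
\[
\beta_i(t)=\dim_\nu\ker\Delta^i_t,\qquad N_i(t,\ell)=\tau\big(1_{[0,e^{-2\ell/t}]}(\Delta^i_t)\big).
\]
We will see that $\beta_i(t)$ takes one value $\beta_i$ for all but countably many $t$. For exact $\alpha$ this is the Betti number of Connes.

Let $x$ be a zero of $\alpha$ which is isolated in its leaf, and let $f$ be the primitive of $\alpha$ on a small leafwise ball with $f(x)=0$. Put
\[
m_i(x)=\dim H^i\big(\{f\leq0\},\{f\leq 0\}\setminus\{x\};\R\big).
\]
At a nondegenerate zero, $m_i(x)$ is $1$ if the index is $i$ and $0$ otherwise. When the zeros are isolated on almost every leaf, we define
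\[
c_i=\int_{\{\alpha=0\}}m_i(x)\,d\nu(x)\in[0,\infty].
\]

\begin{dfn}
The form $\alpha$ is \emph{tame} if, for almost every leaf $L$, the zeros of $\alpha|_L$ are isolated and there is $\eta=\eta(L)>0$ such that every connected component of $\{x\in L:|\alpha(x)|<\eta\}$ is bounded in $L$.
\end{dfn}

\begin{theorem}\label{main}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\alpha$ is tame;
\item[(b)] $M$, $F$ and $\alpha$ are real analytic, and $\alpha$ is almost Morse;
\item[(c)] $\alpha$ is transverse to the zero section, and $\nu$ has a locally bounded density.
\end{enumerate}
Then
\begin{equation}\label{count}
c_i=\lim_{\ell\to0}\liminf_{t\to0}N_i(t,\ell)=\lim_{\ell\to0}\limsup_{t\to0}N_i(t,\ell).
\end{equation}
Moreover $c_i=\beta_i+b_i+b_{i-1}$ for some $b_i\in[0,\infty]$ with $b_{-1}=b_p=0$. In particular $\beta_i\leq c_i$. The second inequality in \eqref{MI} holds whenever $c_0,\dots,c_k$ are finite, with equality if $k=p$.
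\end{theorem}

A form all of whose zeros are isolated in their leaves is tame for every $\nu$, so Theorem \ref{old} is a special case. So is the case of almost every polynomial perturbation of an arbitrary form (Proposition \ref{tame}). The same proposition shows that, if almost every leaf is compact or has two ends, then every almost Morse form is tame. This covers $q=0$ and $p=1$. In the first remaining case, $p=2$ and $q=1$, the inequalities can fail.

\begin{theorem}\label{counter}
\begin{enumerate}
\item There are a linear foliation of the $3$-torus by planes, with its Lebesgue transverse measure, and a $C^\infty$ almost Morse function such that $c_0=c_2=2$ and $c_1=0$, whereas $\beta_0=\beta_1=\beta_2=0$.
\item There are a foliation of a closed $3$-manifold, defined by a closed $1$-form, and a $C^\infty$ almost Morse function such that $c_1=0$ and $\beta_1=4$.
\item In higher codimension, with a singular measure $\nu$, both examples exist with $d_Ff$ transverse to the zero section.
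\end{enumerate}
\end{theorem}

Thus one cannot drop the boundedness condition in (a), the analyticity of $\alpha$ in (b), or the condition on $\nu$ in (c), even for almost Morse functions.

The next theorem needs no hypothesis on the zeros. Let $b_i(t,\ell)$ be the dimension of the spectral subspace of $d_t^*d_t$ on $i$-forms for the interval $]0,e^{-2\ell/t}]$. The Hodge decomposition gives
\begin{equation}\label{hodge}
N_i(t,\ell)=\beta_i(t)+b_i(t,\ell)+b_{i-1}(t,\ell).
\end{equation}

\begin{theorem}\label{small}
Let $\alpha$ be any leafwise closed $1$-form.
\begin{enumerate}
\item There is a number $\beta_i$ such that $\beta_i(t)\geq\beta_i$ for all $t$, with equality outside a countable set. For each $\gamma>0$, the sum of those $t\leq1$ for which $\beta_i(t)\geq\beta_i+\gamma$ is finite.
\item There are a set $E\subset\,]0,1]$ with $\int_E dt/t<\infty$, and finite nonincreasing functions $b_i(\ell)$ tending to $0$ at infinity, with the following property. For all but countably many $\ell>0$, one has $b_i(t,\ell)\to b_i(\ell)$ as $t\to0$ outside $E$.
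\item If $\alpha$ is exact, then $\beta_i(t)$ is constant and one can take $E=\emptyset$.
\end{enumerate}
\end{theorem}

The numbers $b_i$ of Theorem \ref{main} are the limits $b_i(0^+)$. For a function with finitely many critical values on a closed manifold, part 2 is contained in the Arrhenius law of Le Peutrec, Nier and Viterbo \cite{LNV}, where $b_i(\ell)$ counts the bars of a bar code. For coverings of a closed manifold, Braverman and Farber \cite{BF} obtained a countable set of jumps when the group is residually finite, and Mathai and Shubin \cite{MS} proved asymptotic Novikov inequalities in general. Morse inequalities for non-invariant functions on coverings are studied in \cite{KKT}.

Finally we consider the large eigenvalues. At a nondegenerate zero $x$, let $H_x$ be the leafwise Hessian. Let $\Delta_{0,x}$ be the harmonic oscillator on $F_x$, that is, the Witten Laplacian of the linear $1$-form $H_x$ with $t=1$. Let $\mu$ be the product of $\nu$ with the leafwise volume, and $\omega_p$ the volume of the unit ball of $\R^p$.

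\begin{theorem}\label{large}
Let $\alpha$ be almost Morse, and fix $r>0$ and $0\le i\le p$. The following are equivalent:
\begin{enumerate}
\item $\displaystyle\lim_{t\to0}\tau(e^{-rt\Delta^i_t})=\int_{\{\alpha=0\}}\Tr(e^{-r\Delta^i_{0,x}})\,d\nu(x)<\infty$;
\item $\displaystyle\lim_{\eps\to0}\frac{\mu\{|\alpha|<\eps\}}{\omega_p\,\eps^p}=\int_{\{\alpha=0\}}\frac{d\nu(x)}{|\det H_x|}<\infty$.
\end{enumerate}
\end{theorem}

Condition 2 does not involve $r$. By the continuity theorem for Laplace transforms, it therefore implies that the spectral measure of $t\Delta^i_t$ converges vaguely to that of the oscillators.

Two questions are not settled here. We do not know whether a counterexample exists whenever a non-negligible set of leaves is neither compact nor two-ended. Mohsen \cite{Mo} raises the question of the convergence of $\beta_i(t)$ as $t\to0$. We obtain convergence outside a countable set, and we remove this set only in the hyperfinite case (Remark \ref{hyper}).

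\medskip
The plan of the article is the following.

Section \ref{s1} fixes the notation and recalls the properties of the dimension.

Section \ref{s2} compares the deformed complex with a complex of finite dimension, and localises the small spectrum.

Section \ref{s3} treats a single isolated critical point.

Section \ref{s4} contains the proofs of Theorems \ref{small}, \ref{main} and \ref{large}. It uses a result on holomorphic families in a finite von Neumann algebra, whose proof is postponed to Section \ref{s6}.

Section \ref{s5} contains the counterexamples, and can be read independently.

\section{Measured foliations}\label{s1}

Fix a Euclidean metric $g$ on $F$ and a finite foliated atlas. Distances, balls and connected components are taken in the leaves or in their holonomy covers. These have uniformly bounded geometry. Fix $r_0>0$ such that balls of radius at most $4r_0$ are strongly convex and lie in plaques. The measure $\nu$ is finite on compact transversals. The letter $K$ denotes constants independent of $t$. We omit the routine verifications of measurability.

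A \emph{module} is a random Hilbert space in the sense of \cite{Co}. An example is the field $\Omega^i$ of $L^2$ forms of degree $i$ on the holonomy covers. A morphism is a bounded, measurable, equivariant field of operators. We use three properties of the dimension $\dim_\nu$.
\begin{enumerate}
\item[(D1)] It is additive, and $\dim_\nu V\leq\dim_\nu V'$ if there is an injective morphism $V\to V'$.
\item[(D2)] Let $(V_y)_{y\in Y}$ be a measurable family of Hilbert spaces on a Borel transversal $Y$. The module obtained by placing $V_y$ at each lift of $y$ has dimension $\int_Y\dim V_y\,d\nu$.
\item[(D3)] Let $D$ be a closed equivariant operator. Let $j$ be an injective morphism defined on $V$, with values in the domain of $D$, such that $\|Dju\|\leq\lambda\|ju\|$ for all $u$. Then $\dim_\nu V\leq\tau(1_{[0,\lambda]}(|D|))$.
\end{enumerate}
The last one follows from (D1), because $1_{[0,\lambda]}(|D|)\,j$ is injective.

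For a complex $(C,d)$ of modules with closed differentials, let $F^i_C(\lambda)$ be the dimension of the spectral subspace for $[0,\lambda]$ of $|d|$ on $(\operatorname{im}d)^\perp\subset C^i$. Chain maps and homotopies are morphisms which preserve the domains. The following lemma is due to Gromov and Shubin \cite{GS}. We give the proof because we need the constants.

\begin{lem}\label{GS}
Let $\phi:C\to C'$ and $\psi:C'\to C$ be chain maps with $1-\psi\phi=dh+hd$. If $\phi,\psi,h$ have norm at most $A$, then $F^i_C(\lambda)\leq F^i_{C'}(2A^2\lambda)$ for $0\leq\lambda\leq1/(2A)$.
\end{lem}
\begin{proof}
Let $Q,Q'$ be the projections onto $(\operatorname{im}d)^\perp$ in $C$ and $C'$. A vector $u$ of the first spectral subspace satisfies $u=Q\psi Q'\phi u+Qhdu$. Hence $\|u\|\leq2A\|Q'\phi u\|$, and $\|dQ'\phi u\|=\|\phi du\|\leq2A^2\lambda\|Q'\phi u\|$. Apply (D3).
\end{proof}

Taking $\lambda=0$, we see that homotopy equivalent complexes have the same Betti numbers.

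\section{Two preliminary results}\label{s2}

\subsection{A model of finite dimension}

\begin{prop}\label{model}
For every $\eps>0$ there are a graded module $C$ of finite dimension and an entire family $(\partial_z)_{z\in\C}$ of differentials on $C$ with the following properties.
\begin{enumerate}
\item $\|\partial_z\|\leq Ke^{\eps|\re z|}$. If $\alpha$ is exact, then $\partial_z=e^{-zm}\partial_0e^{zm}$ for a bounded self-adjoint $m$.
\item For $t>0$ there is a homotopy equivalence $\phi_t:(\Omega,d_t)\to(C,\partial_{1/t})$. The map $\phi_t$, a homotopy inverse and the two homotopies have norm at most $Ke^{\eps/t}$.
\item The module $C$ is obtained as in (D2) from spaces of bounded dimension, on a transversal $Y$ which has a bounded number of points in each plaque. The component of $\phi_tu$ at $y$ depends only on the restriction of $u$ to $B(y,r_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
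We use Weil's double complex \cite{We}. Let $\delta<r_0/3$ be small. Let $Y$ be a finite union of compact transverse discs such that every point of $M$ is within distance $\delta/2$ of $Y$, and fix a Borel total order on $Y$. In a holonomy cover, the balls $U_y=B(y,\delta)$ around the lifts of the points of $Y$ form a cover of bounded multiplicity. It has an equivariant partition of unity $(\rho_y)$ with bounded gradients. For a simplex $\sigma=(y_0<\dots<y_k)$ of the nerve, the intersection $U_\sigma$ is convex. Let $f_\sigma$ be the primitive of $\alpha$ on $U_{y_0}$ which vanishes at $y_0$, so that $|f_\sigma|\leq\delta\|\alpha\|_\infty$.

Let $C^k$ be the space of families $(c_\sigma)$ indexed by the $k$-simplices, with squared norm $\sum|c_\sigma|^2\vol(U_\sigma)$. We attach $\sigma$ to its first vertex. If $\sigma_j$ is the $j$-th face of $\sigma$, then $f_\sigma-f_{\sigma_j}$ is constant on $U_\sigma$. Put
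\[
(\partial_zc)_\sigma=\sum_j(-1)^je^{z(f_\sigma-f_{\sigma_j})}c_{\sigma_j}.
\]
Since $\vol(U_\sigma)\leq\vol(U_{\sigma_j})$, part 1 holds for small $\delta$. If $\alpha=d_Ff$, then $m$ is multiplication by $f(y_0)$.

We need Poincar\'e operators which are bounded uniformly in $\sigma$, although $U=U_\sigma$ may be very thin. As in \cite{IL}, let $P$ be the average over $y\in U$ of the homotopy operators of the geodesic contractions of $U$ to $y$. Let $\gamma_{y,x}:[0,1]\to U$ be the geodesic from $y$ to $x$. Then
\[
\|P\omega\|^2\leq\frac K{\vol U}\int_0^1\!\!\int_U\!\int_U|\omega(\gamma_{y,x}(r))|^2\,dx\,dy\,dr\leq K'\|\omega\|^2 .
\]
For the last step, change variables in $x$ when $r\geq1/2$ and in $y$ when $r\leq1/2$. In each case the map is injective and its Jacobian is bounded below. On smooth forms in the maximal domain of $d$, and hence on all of this domain, $dP+Pd=1-\Pi$, where $\Pi$ takes the mean value in degree $0$.

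Now put $\mathcal E^{k,j}=\bigoplus_{\dim\sigma=k}L^2\Omega^j(U_\sigma)$. It carries the \v Cech differential $\check\delta$ and the differential $d'=(-1)^kd_t$ with its maximal domain. Put $\mathbf d=\check\delta+d'$. There are chain maps $\Omega\to\mathcal E\leftarrow C$, given by restriction and by $c\mapsto(c_\sigma e^{-f_\sigma/t})$. Their mapping cones are the double complexes augmented by $\mathcal E^{-1,j}=\Omega^j$ and by $\mathcal E^{k,-1}=C^k$. A contraction of a mapping cone has a homotopy inverse and the two homotopies among its matrix entries. So it suffices to contract both cones.

On the first cone, $(\kappa\omega)_\sigma=\sum_y\rho_y\omega_{y\sigma}$ satisfies $\check\delta\kappa+\kappa\check\delta=1$. Thus $\mathbf d\kappa+\kappa\mathbf d=1+R$, where $R=d'\kappa+\kappa d'$ is built from exterior multiplication by the $d\rho_y$. The operator $R$ is bounded, independent of $t$ and nilpotent, and it commutes with $\mathbf d$. So $\kappa(1+R)^{-1}$ is a contraction.

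On the second cone, define $P_t$ as $(-1)^ke^{-f_\sigma/t}Pe^{f_\sigma/t}$ for $j>0$ and as $(-1)^k\Pi e^{f_\sigma/t}$ for $j=0$. Then $\mathbf dP_t+P_t\mathbf d=1+R_t$, where $R_t=\check\delta P_t+P_t\check\delta$ lowers $j$. So $R_t^{p+2}=0$, and $P_t(1+R_t)^{-1}$ is a contraction of norm at most $K\exp(a_p\delta\|\alpha\|_\infty/t)$, where $a_p$ depends only on $p$. This gives part 2 for small $\delta$.

Finally $\phi_t$ is composed of restriction, $P_t$ and $\check\delta$. Therefore $(\phi_tu)_\sigma$ depends only on the restrictions of $u$ to the $U_y$ with $y\in\sigma$. This gives part 3.
\end{proof}

\subsection{Localisation}

Fix the degree $i$. Let $A\subset M$ be measurable and open in every leaf. Define $n_A(t,\ell)$ like $N_i(t,\ell)$, using the Dirichlet realisation of $\Delta^i_t$ on the preimage of $A$ in the holonomy covers. Its form domain is $H^1_0$, and its quadratic form is $\|D_tu\|^2=\|d_tu\|^2+\|d_t^*u\|^2$. The number $n_A(t,\ell)$ increases with $A$, decreases with $\ell$, and is additive on disjoint sets. Also $n_M=N_i$. Let $A^+$ be the $r_0$-neighbourhood of $A$.

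The first lemma says that a set which meets few plaques carries little small spectrum, however degenerate $\alpha$ is there.

\begin{lem}\label{apriori}
For each $\ell>0$ there are $K$, $t_0$ and a transversal $Y$ of finite measure such that
\[
n_A(t,\ell)\leq K\,\nu(Y\cap A^+)
\]
for all $A$ and all $t\leq t_0$. For $t\leq t_0$, a single ball of radius at most $r_0$ has at most $K$ Dirichlet eigenvalues in $[0,e^{-2\ell/t}]$.
\end{lem}
\begin{proof}
Apply Proposition \ref{model} with $\eps=\ell/2$. Let $u$ belong to the spectral subspace in question, and suppose that $\phi_tu=0$. Then $u=d_thu+hd_tu$, where $h$ is the homotopy on $\Omega$. So
\[
\|u\|^2=\langle hu,d_t^*u\rangle+\langle hd_tu,u\rangle\leq2Ke^{-\ell/(2t)}\|u\|^2,
\]
and $u=0$ if $t$ is small. Thus $\phi_t$ is injective on this subspace. It maps it into the part of $C$ carried by $Y\cap A^+$. Apply (D1) and (D2). For a single ball, count ordinary dimensions instead.
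\end{proof}

The second lemma is an Agmon estimate, as in \cite{HS}.

\begin{lem}\label{agmon}
For $\ell,\eta>0$ there are $\ell'\in\,]0,\ell[$ and $t_0$ such that $n_A(t,\ell)\leq n_{A\cap\{|\alpha|<\eta\}}(t,\ell')$ for all $A$ and all $t\leq t_0$.
\end{lem}
\begin{proof}
One has $\Delta_t=(d+d^*)^2+t^{-2}|\alpha|^2+t^{-1}B$, with $B$ a bounded endomorphism. Hence for small $t$, every $w\in H^1$ supported in $\{|\alpha|\geq\eta/8\}$ satisfies $\|D_tw\|\geq\frac\eta{16t}\|w\|$.

Choose two Lipschitz functions of $|\alpha|$. The first, $\chi$, increases from $0$ on $\{|\alpha|\leq\eta/8\}$ to $1$ on $\{|\alpha|\geq\eta/4\}$. The second, $\varphi$, increases from $-c$ on $\{|\alpha|\leq\eta/4\}$ to $0$ on $\{|\alpha|\geq\eta/2\}$, with $c>0$ so small that $|d\varphi|\leq\eta/32$. For $u\in H^1$ and $w=\chi e^{\varphi/t}u$ we get
\[
\frac\eta{16t}\|w\|\leq\|D_tw\|\leq\|D_tu\|+\frac\eta{32t}\|w\|+Ke^{-c/t}\|u\|.
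\]
So, for small $t$, the norm of $u$ on $\{|\alpha|\geq\eta/2\}$ is at most $\|D_tu\|+e^{-c/t}\|u\|$.

Let $\zeta$ be a Lipschitz function of $|\alpha|$ which decreases from $1$ on $\{|\alpha|\leq\eta/2\}$ to $0$ on $\{|\alpha|\geq3\eta/4\}$. If $\|D_tu\|\leq e^{-\ell/t}\|u\|$ and $t$ is small, then
\[
\|\zeta u\|\geq\tfrac12\|u\|,\qquad \|D_t\zeta u\|\leq K(e^{-\ell/t}+e^{-c/t})\|u\|.
\]
Apply (D3) with $\ell'=\frac12\min(\ell,c)$.
\end{proof}

\section{Witten deformation at an isolated critical point}\label{s3}

We use two known results. The first is \cite[Theorem 1.7]{LNV}. Let $f$ be a smooth function with finitely many critical values on a closed Riemannian manifold. For $\ell$ small enough, and then $t$ small enough, the number of eigenvalues of $\Delta^i_t$ in $[0,e^{-2\ell/t}]$ is the number of finite endpoints of degree $i$ in the bar code of $f$. This is the sum over the critical values $c$ of $\dim H^i(\{f<c+\eps\},\{f<c-\eps\})$, with $\eps$ small. If the critical points are isolated, it equals $\sum_xm_i(x)$ by \cite[Theorem I.4.2]{Ch}.

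The second is the nondegenerate case of the following lemma, due to Helffer and Sj\"ostrand \cite{HS}.

\begin{lem}\label{local}
Let $B$ be a ball of radius at most $r_0$ whose centre $x$ is the only zero of $\alpha$ in $\overline B$. Let $n_x(t,\ell)$ be the number of Dirichlet eigenvalues of $\Delta^i_t$ on $B$ in $[0,e^{-2\ell/t}]$. For every $\ell>0$ one has $n_x(t,\ell)\leq m_i(x)$ for small $t$. If $\ell$ is small enough, then equality holds for small $t$.
\end{lem}
\begin{proof}
Embed a slightly larger ball in the sphere $S^p$. Extend the metric, and extend a primitive of $\alpha$ to a function whose other critical points $x_1,\dots,x_k$ are nondegenerate. Put $x_0=x$, and choose small balls around $x_1,\dots,x_k$, disjoint from each other and from $B$. Apply Lemma \ref{agmon} to $S^p$, seen as a single leaf, with $\eta$ small. For small $t$ we get
\[
\sum_{j=0}^kn_{x_j}(t,\ell)\leq N_i(t,\ell)\leq\sum_{j=0}^kn_{x_j}(t,\ell').
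\]
By the two results above, for every small $\ell$ we have $n_x(t,\ell)\leq m_i(x)\leq n_x(t,\ell')$ when $t$ is small. The lemma follows because $n_x$ decreases with $\ell$.
\end{proof}

\section{Witten deformation on foliations}\label{s4}

\subsection{Small eigenvalues}

\begin{proof}[Proof of Theorem \ref{small}]
Let $C$ be the model given by Proposition \ref{model}. By Lemma \ref{GS},
\[
\beta_i(t)=\dim_\nu C^i-\rk\partial^i_{1/t}-\rk\partial^{i-1}_{1/t}.
\]
The trace is finite on the endomorphisms of $C$, so Proposition \ref{holo} applies to each family $\partial^i_z$. This proves part 1.

Define $b^C_i(t,\ell)$ like $b_i(t,\ell)$, with $\partial_{1/t}$ in place of $d_t$. For $\ell>3\eps$ and small $t$, Lemma \ref{GS} gives
\begin{equation}\label{compare}
b_i(t,\ell+3\eps)\leq b^C_i(t,\ell)\leq b_i(t,\ell-3\eps).
\end{equation}
By Proposition \ref{holo}, part 2 holds for $b_i^C$, with some limit $b^C_i(\ell)$. Take the models corresponding to $\eps=1/k$, $k\geq1$. After intersecting the $k$-th exceptional set with a small neighbourhood of $0$, we may assume that its measure for $dt/t$ is at most $2^{-k}$. Let $E$ be the union of these sets.

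Let $\overline b(\ell)$ and $\underline b(\ell)$ be the upper and lower limits of $b_i(t,\ell)$ outside $E$. If $\ell'<\ell$, then \eqref{compare} with $\eps$ small gives $\overline b(\ell)\leq b_i^C(\ell'')\leq\underline b(\ell')$ for some $\ell''$. So $\overline b$ is finite, and $\overline b=\underline b$ wherever the monotone function $\underline b$ is continuous. The first inequality in \eqref{compare}, for one fixed model, shows that $\overline b$ tends to $0$ at infinity. This proves part 2.

If $\alpha$ is exact, then $\partial_z$ is unitarily conjugate to $\partial_{\re z}$. Part 3 follows from the last part of Proposition \ref{holo}.
\end{proof}

\begin{rem}\label{hyper}
Suppose that almost every leaf has trivial holonomy, and that the leaf relation on $Y$ is an increasing union of finite relations. Then $\beta_i(t)\to\beta_i$ as $t\to0$. Indeed, delete the entries of $\partial^i_s$ which join different classes of the $n$-th relation. This changes $\rk\partial^i_s$ by an amount which tends to $0$ as $n\to\infty$, uniformly in $s$. What remains is a direct integral of finite matrices. Their minors are real exponential sums in $s$, so they vanish identically or have finitely many real zeros. By dominated convergence the rank of the truncated operator has a limit as $s\to+\infty$, and hence so has $\rk\partial^i_s$.
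\end{rem}

\subsection{Tame forms}

Embed $M$ in some $\R^N$, and let $\mathcal P$ be the space of real polynomials of degree at most $2q+1$.

\begin{prop}\label{tame}
\begin{enumerate}
\item Suppose that the zeros of $\alpha$ are isolated on almost every leaf. If the zero set is totally disconnected in every plaque, or if almost every leaf is compact or has two ends, then $\alpha$ is tame.
\item For any $\alpha$ and Lebesgue almost every $P\in\mathcal P$, the form $\alpha+d_FP$ is tame and almost Morse, and its numbers $c_i$ are finite.
\end{enumerate}
\end{prop}

\begin{proof}
1. Suppose that $\{|\alpha|<1/n\}$ has an unbounded component for every $n$. It then contains a path which joins the centre of a closed ball of radius $r_0$ to its boundary, inside this ball. A Hausdorff limit of these paths is a connected set of zeros in a plaque, with more than one point. This proves the first case.

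For compact leaves there is nothing to prove. Let $A_n$ be the set of points $x$ of two-ended leaves such that some compact subset of $B(x,n)\cap\{|\alpha|>1/n\}$ separates the two ends. A two-ended leaf with isolated zeros meets some $A_n$, because a suitable large sphere contains no zero. By recurrence \cite[Proposition fondamentale]{Gh}, almost every leaf which meets $A_n$ does so in a set which accumulates at both ends. In such a leaf the components of $\{|\alpha|<1/n\}$ are bounded.

2. Let $x_0,\dots,x_q$ be distinct points of $M$. The map $P\mapsto(d_FP(x_j))_j$ is onto, as one sees from the polynomials $\lambda(x-x_j)\prod_{l\neq j}|x-x_l|^2$ with $\lambda$ linear.

Fix a chart, one of its leafwise coordinates, and distinct rationals $a_0,\dots,a_q$. Consider the tuples $(x_0,\dots,x_q)$ in a common plaque such that this coordinate of $x_j$ is $a_j$. They form a manifold of dimension $q+(q+1)(p-1)=(q+1)p-1$. The vanishing of $\alpha+d_FP$ at these points imposes $(q+1)p$ independent conditions. So the solutions $(x_0,\dots,x_q,P)$ form a manifold of dimension $\dim\mathcal P-1$, whose projection to $\mathcal P$ is negligible. A connected subset of a plaque with more than one point contains such a tuple, for some coordinate and some rationals. Hence, for almost every $P$, the zero set is totally disconnected in every plaque.

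For a fixed plaque, the pairs $(x,P)$ with $(\alpha+d_FP)(x)=0$ form a manifold of dimension $\dim\mathcal P$. By Sard's theorem, the zeros in this plaque are nondegenerate for almost every $P$. The volume of this manifold over a ball of $\mathcal P$ is bounded uniformly in the plaque, and it bounds the integral over this ball of the number of zeros. We conclude by Fubini's theorem and part 1.
\end{proof}

\subsection{Morse inequalities}

\begin{proof}[Proof of Theorem \ref{main}]
In case (c), $\alpha$ is almost Morse, by Sard's theorem for the local projections of its zero manifold to transversals. So in all cases there is a saturated set $M'$ of full measure in which the zeros are isolated. Let $Z$ be the set of zeros in $M'$. For $x\in Z$ put
\[
r(x)=\min\big(r_0,\tfrac13\dist(x,Z\setminus\{x\})\big),\qquad B_x=B(x,r(x)).
\]
These balls are disjoint.

\emph{Lower bound.} By (D2), $N_i(t,\ell)\geq\int_Zn_x(t,\ell)\,d\nu$. Lemma \ref{local}, Fatou's lemma and monotone convergence give $\lim_{\ell\to0}\liminf_{t\to0}N_i(t,\ell)\geq c_i$. To obtain \eqref{count} it remains to prove that, for each $\ell>0$,
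\begin{equation}\label{upper}
\limsup_{t\to0}N_i(t,\ell)\leq c_i.
\end{equation}

\emph{Case (a).} We may assume that all the leaves of $M'$ satisfy the condition of tameness. Fix $\gamma>0$. We localise twice. Each time, the exponent is fixed before we choose the small set to be discarded.

Let $S_\eta$ be the union of the leaves of $M'$ in which $\{|\alpha|<\eta\}$ has an unbounded component. These saturated sets decrease to $\emptyset$ as $\eta\to0$. By Lemma \ref{apriori} we can fix $\eta$ such that $n_{S_\eta}(t,\ell)\leq\gamma$ for small $t$. Put $A=\{|\alpha|<\eta/2\}\cap(M'\setminus S_\eta)$. Lemma \ref{agmon} gives $\ell'>0$ such that, for small $t$,
\begin{equation}\label{step}
N_i(t,\ell)\leq\gamma+n_A(t,\ell').
\end{equation}

For $\eta'>0$ let $Z_{\eta'}=\{x\in Z:r(x)\geq\eta'\}$. It has a bounded number of points in each plaque, hence finite measure. Let $W$ be a component of $\{|\alpha|<\eta\}$ in a leaf of $M'\setminus S_\eta$. Call $W$ \emph{good} if
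\[
W\cap\{|\alpha|<\eta'\}\subset\bigcup_{x\in Z_{\eta'}}B_x,
\]
and \emph{bad} otherwise. Since $\overline W$ is compact, it contains finitely many zeros, and $W$ is good for all small $\eta'$. Write $A=A_{\rm good}\sqcup A_{\rm bad}$ accordingly.

The function $|\alpha|$ is Lipschitz, so each point of $A\cap W$ is the centre of a ball of fixed radius contained in $W$. Hence a bounded subset of a leaf meets only finitely many of the sets $A\cap W$. It follows that $A_{\rm bad}^+$ decreases to $\emptyset$ as $\eta'\to0$. By Lemma \ref{apriori}, applied with $\ell'$, we can fix $\eta'$ such that $n_{A_{\rm bad}}(t,\ell')\leq\gamma$ for small $t$. Lemma \ref{agmon} then gives $\ell''>0$ such that, for small $t$,
\[
n_A(t,\ell')\leq\gamma+n_{A_{\rm good}\cap\{|\alpha|<\eta'\}}(t,\ell'')\leq\gamma+\int_{Z_{\eta'}}n_x(t,\ell'')\,d\nu(x).
\]
The integrand is uniformly bounded by Lemma \ref{apriori}, and its upper limit is at most $m_i(x)$ by Lemma \ref{local}. With \eqref{step} this gives $\limsup N_i(t,\ell)\leq c_i+2\gamma$, which proves \eqref{upper}.

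\emph{Cases (b) and (c).} By Proposition \ref{tame} there are $P_n\to0$ in $\mathcal P$ such that $\alpha_n=\alpha+d_FP_n$ is tame and almost Morse. In case (b) we use an analytic embedding, which exists by the Morrey--Grauert theorem. Multiplication by $e^{-P_n/t}$ is an isomorphism between the complexes of $\alpha$ and $\alpha_n$. If $\|P_n\|_\infty<\ell/4$, then Lemma \ref{GS} and \eqref{hodge} give $N_i^\alpha(t,\ell)\leq N_i^{\alpha_n}(t,\ell/2)$ for small $t$. By case (a), it suffices to show that $\limsup c_i(\alpha_n)\leq c_i(\alpha)$.

With a partition of unity, write $c_i(\alpha_n)$ as an integral over the plaques of a weighted number of zeros of index $i$. On every plaque where $\alpha$ is nondegenerate, this number converges to that of $\alpha$. We need to pass to the limit under the integral.

In case (b) the number of isolated zeros of $\alpha_n$ in a plaque is uniformly bounded. Indeed, the fibres of a relatively compact subanalytic family have a bounded number of components \cite[Theorem 3.14]{BM}. So dominated convergence applies.

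In case (c), for large $n$, the zero set of $\alpha_n$ is a $q$-manifold of bounded volume. The Jacobian of its projection to a transversal is at most $K|\det H_x|$, uniformly in $n$. By the area formula, the zeros with $|\det H_x|\leq\gamma$ have measure at most $K\gamma$. The other zeros are uniformly separated in the plaques, so dominated convergence applies to them. Let $\gamma\to0$.

\emph{Conclusion.} In \eqref{hodge}, let $t\to0$ outside the exceptional sets of Theorem \ref{small}, and then let $\ell\to0$. By \eqref{count} we obtain $c_i=\beta_i+b_i(0^+)+b_{i-1}(0^+)$.
\end{proof}

\subsection{Large eigenvalues}

\begin{proof}[Proof of Theorem \ref{large}]
Use the metric $g/t$, whose geometry is bounded uniformly for $t\leq1$. For this metric the function $w=|\alpha|/\sqrt t$ is uniformly Lipschitz, and $t\Delta_t=\nabla^*\nabla+w^2+O(1)$. Let $k_t(x)$ be the pointwise trace of the kernel of $e^{-rt\Delta^i_t}$ on the diagonal, so that $\tau(e^{-rt\Delta_t^i})=t^{-p/2}\int k_t\,d\mu$.

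By Kato's inequality and the Feynman--Kac formula, $k_t(x)$ is at most a constant times the integral of $\exp(-\int_0^rw^2)$ over the Brownian loops at $x$. For a small constant $c$, one has $w\geq w(x)/2$ on the ball of radius $cw(x)$. The loops which leave this ball have measure $O(e^{-c'w(x)^2})$. Hence $k_t\leq Ke^{-w}$.

Suppose that $t_n\to0$, $x_n\to x$ and $\alpha(x_n)/\sqrt{t_n}\to\xi$. In normal coordinates at $x_n$ for $g/t_n$, the coefficients of $t_n\Delta_{t_n}$ converge in $C^\infty_{\rm loc}$. The limit is the Witten Laplacian of the affine form $\xi+H_x$ on $F_x$, where $H_x$ may be degenerate. By finite propagation speed and interior elliptic estimates \cite{CGT}, $k_{t_n}(x_n)$ converges to the pointwise heat trace of this operator at $0$. The latter is positive by Mehler's formula. By compactness of $M$ we obtain, for small $t$,
\begin{equation}\label{heat}
K^{-1}1_{\{w<1\}}\leq k_t\leq Ke^{-w}.
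\end{equation}

Let $\rho$ belong to a partition of unity subordinate to the atlas. Integrate the functions $1_{\{w<1\}}$, $k_t$ and $e^{-w}$ over a plaque against $t^{-p/2}\rho\,d\!\vol_g$. Call the results $u^1_t,u^2_t,u^3_t$. If $\alpha$ is nondegenerate on the plaque, substitute $\exp_x(\sqrt t\,y)$ near each zero $x$. By dominated convergence the three quantities tend to
\[
\omega_p\sum_x\frac{\rho(x)}{|\det H_x|},\qquad\sum_x\rho(x)\Tr(e^{-r\Delta^i_{0,x}}),\qquad p!\,\omega_p\sum_x\frac{\rho(x)}{|\det H_x|}.
\]
Say that $u^j$ has property (U) if $\int u^j_t\to\int\lim u^j_t<\infty$, where we integrate over all the plaques against $\nu$. Conditions 1 and 2 of the theorem are (U) for $u^2$ and for $u^1$ respectively. By \eqref{heat} and the generalised dominated convergence theorem, (U) passes from $u^3$ to $u^2$, and from $u^2$ to $u^1$. It also passes from $u^1$ to $u^3$, by dominated convergence in
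\[
t^{-p/2}\int e^{-w}d\mu=\int_0^\infty e^{-\lambda}\,t^{-p/2}\mu\{|\alpha|<\lambda\sqrt t\}\,d\lambda.\qedhere
\]
\end{proof}

\begin{rem}
In the arXiv version of \cite[\S4.1]{Mo}, continuity of the traces is asserted for birth-death singularities as soon as $\int|\det H_x|^{-1}d\nu<\infty$. This is not enough, because it ignores the side of a birth-death point on which there are no critical points. Foliate the $2$-torus by the circles $y=\text{const}$. Let $f=x^3/3-yx$ near the origin, with no other degenerate point on the leaf $y=0$. Let $\nu=|y|^{-2/3}dy$ on a short interval $[-y_0,0]$. The integral is finite, but $\mu\{|d_Ff|<\eps\}\geq c\,\eps^{5/6}$, so the traces diverge by \eqref{heat}. The Morse inequalities of \cite{Mo} are not affected, since they follow from Theorem \ref{main}.
\end{rem}

\section{A function without saddles}\label{s5}

It is classical that critical points on an open manifold can be pushed to infinity. We do this on almost all leaves at once, in such a way that the result is smooth on $M$.

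\subsection{A forest in the leaves}

Let $a\in\,]0,1/3[$ satisfy $a^3=a^2+3a-1$. This cubic is irreducible, so $1,a,a^2$ are rationally independent. Define $S:[0,1[\,\to[0,1[$ by
\[
S(\theta)=\theta+a\quad\text{if }\theta<1-a,\qquad S(\theta)=\theta+a^2\bmod1\quad\text{otherwise}.
\]
This map and the next lemma are due to Boshernitzan and Kornfeld \cite{BK}; see also \cite{BT}.

\begin{lem}\label{thin}
The set $\Lambda=\bigcap_mS^m([0,1[)$ has Lebesgue measure zero.
\end{lem}
\begin{proof}
Let $I_1=[0,1-a[$, $I_2=[1-a,1-a^2[$, $I_3=[1-a^2,1[$ and $\psi(\theta)=1-a+a\theta$. The equation of $a$ shows that $\psi S$ equals $S\psi$ on $I_1$, $S^4\psi$ on $I_2$ and $S^3\psi$ on $I_3$. The itineraries from $\psi\theta$ to $\psi S\theta$ are given by the substitution $1\mapsto2$, $2\mapsto3111$, $3\mapsto311$.

Give the three letters the weights $1,2,1$. The substitution multiplies weights by at most $3$, so the orbit of $\psi^n\theta$ reaches $\psi^nS\theta$ in at most $2\cdot3^n$ steps. Hence the forward orbit of $\psi^n([0,1[)$ has measure at most $2(3a)^n$. Every orbit enters $\psi([0,1[)$ in bounded time, and by induction it enters $\psi^n([0,1[)$ in bounded time. So this forward orbit contains $\Lambda$. Since $3a<1$, the lemma follows.
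\end{proof}

Let $M=(\R/2\Z)^2\times\R/\Z$, with the foliation and the measure defined by the closed form $d\theta-a\,dx_1-a^2dx_2$. The leaves are the flat planes
\[
L_\theta=\{(x,\theta+ax_1+a^2x_2):x\in\R^2\},
\]
so all the $\beta_i$ vanish. Put $h=\sin(\pi x_1)\sin(\pi x_2)$. On each leaf, the zero set of $h$ is the square grid, the saddles are the vertices $v\in\Z^2$, and the extrema are the centres of the squares.

Let $\theta(v)\in[0,1[$ be the last coordinate of the vertex $v$. Its \emph{successor} is $v^+=v+(1,0)$ if $\theta(v)<1-a$, and $v^+=v+(0,1)$ otherwise. Then $\theta(v^+)=S\theta(v)$. Call a leaf \emph{generic} if no $\theta(v)$ belongs to $\Lambda\cup\{0,1-a\}$. By Lemma \ref{thin}, almost every leaf is generic.

In a generic leaf, the \emph{height} of $v$ is the largest $m$ such that $v$ is the $m$-th successor of a vertex. It is finite because $\theta(v)\notin\Lambda$, and it increases strictly from $v$ to $v^+$. Let $\Gamma_n$ be the union of the edges $[v,v^+]$ with $v$ of height at least $n$. The forest $\Gamma=\Gamma_0$ lies in $\{h=0\}$ and contains all the saddles.

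\subsection{A vector field}

\begin{lem}\label{field}
There is a vector field $X$ on the union of the generic leaves, smooth along them, with the following properties.
\begin{enumerate}
\item $X=\nabla h$ on $\{|h|\geq1/2\}$.
\item The orbit of every point of $\{|h|\leq1/2\}$ meets $\{|h|=2/3\}$, in positive or in negative time.
\item Let $L_\theta$ be generic and $Q\subset\R^2$ compact. For all generic $L_{\theta'}$ with $\theta'$ close to $\theta$, the fields on $L_\theta$ and $L_{\theta'}$ coincide on $Q$ in the coordinates $x$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct a diffeomorphism $\Phi:\R^2\setminus\Gamma\to\R^2$ by collapsing the edges in order of height. The numbers $\eps_n\in\,]0,1/10]$ will be chosen below, independently of the leaf.

Let $e=[0,1]\times\{0\}$, and let $V$ be the open triangle with vertices $(1,0)$ and $(-\eps_n,\pm\eps_n)$. Then $e\cap V$ is a properly embedded ray in $V$. So there is a diffeomorphism $V\setminus e\to V$ which is the identity near $\partial V\setminus\{(1,0)\}$. Fix one. Transport it by a direct isometry to each edge $[v,v^+]$ with $v$ of height $n$, sending $(1,0)$ to $v^+$.

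The triangles obtained are disjoint and lie in $\{|h|<1/3\}$. Each of them meets $\Gamma_n$ only in its own edge, and its closure meets $\Gamma_{n+1}$ only at $v^+$. Extending by the identity, we get a diffeomorphism $\kappa_n:\R^2\setminus\Gamma_n\to\R^2\setminus\Gamma_{n+1}$. Put $\Phi_n=\kappa_{n-1}\circ\dots\circ\kappa_0$.

For every $r>0$ there is $r'>0$, independent of the leaf, such that $\dist(y,\Gamma_n)\geq r$ implies $\dist(\kappa_ny,\Gamma_{n+1})\geq r'$. Indeed, the model map sends $\{y\in\overline V:\dist(y,e)\geq r\}$ to a compact subset of $\overline V\setminus\{(1,0)\}$. We can therefore choose the $\eps_n$ inductively so that
\[
\dist(y,\Gamma)\geq1/n\quad\Longrightarrow\quad\dist(\Phi_ny,\Gamma_n)>2\eps_n\qquad(n\geq1).
\]
Then $\Phi_{n+1}y=\Phi_ny$ for such $y$. So the sequence $\Phi_n$ is eventually constant on every compact subset of $\R^2\setminus\Gamma$. The heights are finite, so a compact subset of $\R^2$ misses $\Gamma_n$ and the triangles of height $n$ for large $n$. The sequence $\Phi_n^{-1}$ is therefore eventually constant on it. The two limits are mutually inverse diffeomorphisms. Let $\Phi=\lim\Phi_n$ and $X=\Phi_*\nabla h$. The construction commutes with translations by $(2\Z)^2$, so $X$ is well defined on each generic leaf.

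Property 1 is clear. For property 2, let $y\notin\Gamma$, so that $y$ is not a saddle. If $h(y)\geq0$, its forward gradient orbit lies in $\{h>0\}$ for positive times, so it avoids $\Gamma$, and it tends to a maximum. If $h(y)\leq0$, use the backward orbit.

For property 3, note that $\Phi^{-1}|_Q$ is determined by the successors and the heights of finitely many vertices. These heights are in turn determined by the successors of finitely many vertices. No $\theta(v)$ equals $0$ or $1-a$, so these successors do not change when $\theta$ is moved slightly.
\end{proof}

\subsection{The function}

\begin{proof}[Proof of Theorem \ref{counter}]
1. Let $f_*=\varphi\circ h$, where $\varphi$ is smooth, $\varphi'=0$ on $[-1/2,1/2]$ and $\varphi'>0$ elsewhere. On generic leaves $Xf_*\geq0$, with strict inequality on $\{1/2<|h|<1\}$.

Let $m$ be a point of a generic leaf with $|h(m)|\leq1/2$. Follow its orbit to the first point $m'$ with $|h(m')|=2/3$. This arc is compact and embedded in $M$. By part 3 of Lemma \ref{field}, it has a neighbourhood in $M$, contained in $\{|h|<3/4\}$, with smooth coordinates $(u,w,\theta)$ in which $X=\partial_u$ on all generic leaves.

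Choose $k=\zeta(u)\chi(w,\theta)$ with compact support in this neighbourhood. Here $\chi\geq0$ has small support and equals $1$ on the arc, while $\zeta'>0$ at $m$ and $\zeta'\geq0$ except near $m'$. Then $Xk$ is negative only inside a compact subset of $\{1/2<|h|<3/4\}$, on which $Xf_*$ has a positive lower bound. After multiplying $k$ by a small constant, we have $X(f_*+k)\geq0$ on all generic leaves. The inequality is strict at the generic points of a neighbourhood of $m$ in $M$.

Countably many of these neighbourhoods cover the generic points of $\{|h|\leq1/2\}$. Let $k_1,k_2,\dots$ be the corresponding functions. Choose $\lambda_j>0$ such that $\sum\lambda_j<1$ and $\sum\lambda_jk_j$ converges in $C^\infty(M)$. Put
\[
f=f_*+\sum_j\lambda_jk_j=\Big(1-\sum_j\lambda_j\Big)f_*+\sum_j\lambda_j(f_*+k_j).
\]
On a generic leaf, $Xf>0$ except at the extrema of $h$. Near these points $f=f_*$, so they are nondegenerate extrema of $f$. They lie on four transverse circles of measure $1$. Thus $f$ is almost Morse, $c_0=c_2=2$ and $c_1=0$.

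2. Let $\pi:\Sigma\to(\R/2\Z)^2$ be a double cover branched at the four extrema, given there by $z=w^2$ in Morse coordinates $z\in\C$ for $f_*$. Then $\chi(\Sigma)=-4$. Foliate $\Sigma\times\R/\Z$ by $d\theta-\pi^*(a\,dx_1+a^2dx_2)$, and pull back $f$. On almost every leaf the only critical points are the ramification points, where the function is $\text{const}\pm|w|^4$. Near $w=0$, replace $|w|^4$ by a function of $|w|^2$ with positive derivative. The result is almost Morse, with $c_1=0$.

The leaves have infinite area, so $\beta_0=\beta_2=0$. The Gauss--Bonnet theorem of Connes \cite{Co} says that $\beta_0-\beta_1+\beta_2$ is the $\mu$-integral of the curvature divided by $2\pi$. Here this is $\chi(\Sigma)$. So $\beta_1=4$.

3. Start with either example, and let $\iota:M\to\R^N$ be an embedding. Foliate $M\times S^N$ by the sets $L\times\{v\}$, and identify a small disc of $S^N$ with a neighbourhood of $0$ in $\R^N$. For $v$ near $0$ put $\tilde f(x,v)=f(x)+\langle v,\iota(x)\rangle$. The derivative of $d_F\tilde f$ with respect to $v$ is onto. By Thom's transversality theorem, $\tilde f$ extends from a neighbourhood of $M\times\{0\}$ to a function on $M\times S^N$ such that $d_F\tilde f$ is transverse to the zero section. For the measure $\nu\otimes\delta_0$, the numbers $c_i$ and $\beta_i$ are unchanged.
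\end{proof}

\begin{rem}
The last construction applies to any function $f$ on any foliation of a closed manifold. Mohsen's global Witten deformation of $\tilde f$ is regular and has compact resolvent \cite[\S4]{Mo}. Both properties survive restriction to the closed saturated set $\{v=0\}$. So every smooth $f$ has a global Witten deformation with compact resolvent. By Theorem \ref{counter}, this compactness does not by itself imply the Morse inequalities.
\end{rem}

\section{Holomorphic families of operators}\label{s6}

Let $\mathcal N$ be a von Neumann algebra with a finite faithful normal trace $\tau$. For $T\in\mathcal N$, let $\rk T$ be the trace of the support of $|T|$. Let $\sigma_x(T)$, $x>0$, be its generalised singular numbers \cite{FK}. They are nonincreasing in $x$ and $1$-Lipschitz in $T$, and $\sigma_x(T)>0$ if and only if $x<\rk T$.

We use two known theorems. By Brown \cite{Br}, if $T(z)\in\mathcal N$ is holomorphic, then $\tau(\log|T(z)|)$ is subharmonic or identically $-\infty$. By Hayman \cite{Ha}, if $u\not\equiv-\infty$ is subharmonic and nonpositive on $\{\re z>0\}$, then $u(s)/s$ has a finite limit as $s\to+\infty$ outside a set of finite measure for $ds/s$.

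\begin{prop}\label{holo}
Let $T:\C\to\mathcal N$ be entire, with $\|T(z)\|\leq Ke^{a|\re z|}$ for some $a\geq0$. Put $R=\sup_z\rk T(z)$.
\begin{enumerate}
\item For each $\gamma>0$, the sum of $(1+s)^{-1}$ over those $s>0$ with $\rk T(s)\leq R-\gamma$ is finite.
\item There are a set $E'\subset[1,\infty[$ of finite measure for $ds/s$, and a nonincreasing function $b$ tending to $0$ at $+\infty$, such that for all but countably many $\ell$,
\[
\tau\big(1_{]0,e^{-\ell s}]}(|T(s)|)\big)\longrightarrow b(\ell)\qquad(s\to+\infty,\ s\notin E').
\]
\item If each $T(z)$ is conjugate to $T(\re z)$ by a unitary of $\mathcal N$, then the rank is constant and one can take $E'=\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $R>0$. After tensoring with $L^\infty[0,1]$, we may assume that $\mathcal N$ has no minimal projection. For $0<r<R$ put
\[
u_r(z)=\int_0^r\log\sigma_x(T(z))\,dx.
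\]
This function is upper semicontinuous and not identically $-\infty$.

Let $e$ be a projection of trace $r$ and $v$ a unitary. Then $\sigma_x(evT(z)e)\leq\sigma_x(T(z))$. So $\tau(\log|evT(z)e|)\leq u_r(z)$, where the left side is computed in $e\mathcal Ne$. At a given $z$, equality holds if $vT(z)=|T(z)|$ and $e$ carries the largest singular numbers of $|T(z)|$. By Brown's theorem, $u_r$ is thus an upper semicontinuous supremum of subharmonic functions. Hence it is subharmonic. Moreover $u_r(z)-r(a\re z+\log K)\leq0$ on the right half-plane.

1. We may assume that $\gamma\leq R$. Take $r=R-\gamma/2$. If $\rk T(s)\leq R-\gamma$, then $\sigma_x(T(z))=O(|z-s|)$ for $x\geq R-\gamma$. So $u_r(z)\leq\frac\gamma2\log|z-s|+O(1)$ near $s$, and the Riesz measure $\rho$ of $u_r$ has an atom of mass at least $\gamma/2$ at $s$. The measure $\rho$ is locally finite on $\C$. The Riesz decomposition in the half-plane gives
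\[
\int_{\re z>0}\frac{\re z}{1+|z|^2}\,d\rho(z)<\infty,
\]
and the claim follows.

2. Apply Hayman's theorem for each rational $r\in\,]0,R[$. Let $E'$ be the union of sufficiently far tails of the exceptional sets, together with the countable set of $s\geq1$ where $\rk T(s)<R$. Outside $E'$, the functions $r\mapsto u_r(s)/s$ are finite and concave, and they converge at rational points. They therefore converge on $]0,R[$ to a finite concave function $U$. By concavity, $s^{-1}\log\sigma_r(T(s))\to U'(r)$ wherever $U$ is differentiable.

For $s\notin E'$, the trace in the statement is the length of the set $\{r\in\,]0,R[\,:\sigma_r(T(s))\leq e^{-\ell s}\}$. Let $b(\ell)$ be the length of $\{U'\leq-\ell\}$. The trace tends to $b(\ell)$ unless $\{U'=-\ell\}$ has positive length, which happens for countably many $\ell$ only. Since $U'$ is finite almost everywhere, $b(\ell)\to0$ as $\ell\to+\infty$.

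3. Here $u_r$ depends only on $\re z$, so it is a finite convex function of $\re z$. Finiteness for all $r<R$ gives $\rk T(z)=R$. Convexity and the linear upper bound show that $u_r(s)/s$ has a finite limit, with no exceptional set.
\end{proof}

\end{document}
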